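\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\bC{\mathbf C}
\def\bF{\mathbf F}
\def\bH{\mathbf H}
\def\bP{\mathbf P}
\def\bZ{\mathbf Z}
\def\one{\mathbf 1}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cZ{\mathcal Z}
\def\q{\mathfrak q}
\def\eps{\varepsilon}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rk}{rk}
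\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Peskine varieties with 55 singular points]{Peskine varieties with the maximal number of singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song found a trivector $\sigma_0$ in ten variables, invariant under
$\PSL(2,\bF_{11})$, whose Peskine variety has 55 isolated singular points. We
show that no Peskine variety has more than 55 isolated singular points, and that
$\sigma_0$ is, up to a change of coordinates, the only trivector attaining this
number. No smoothness, stability or symmetry is assumed. The bound comes from
writing the invariant of degree 990 that detects these singularities as the
determinant of a $55\times55$ matrix. We deduce a sharp bound for the number of
$(-2)$-classes of degree 2 and divisibility 1 on a smooth Debarre--Voisin
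fourfold.
\end{abstract}

\maketitle

\section{Introduction}
It is a classical problem to bound the number of singular points, or of linear
subspaces, of the members of a family of projective varieties, and to identify
the extremal members. For example, Degtyarev, Itenberg and Ottem \cite{dio}
proved that a smooth cubic fourfold contains at most 405 planes, with equality
only for the Fermat cubic. In this paper, we solve a problem of this kind for the
varieties attached to a trivector in ten variables.

Let $V_{10}$ be a complex vector space of dimension 10 and let
$\sigma\in\bw3V_{10}^\vee$. For $x\in V_{10}$, write $\sigma_x$ for the 2-form
$\sigma(x,-,-)$. The \emph{Peskine variety}
\[
X_1^\sigma\coloneqq\{[x]\in\bP(V_{10})\mid\rk\sigma_x\le6\}
\]
has expected dimension 6, and we call a point of $X_1^\sigma$ \emph{singular} if
$X_1^\sigma$ is not smooth of dimension 6 there. The \emph{Debarre--Voisin
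variety} $X_6^\sigma\subset\Gr(6,V_{10})$ parametrizes the subspaces on which
$\sigma$ vanishes. When smooth of dimension 4, it is a hyperk\"ahler fourfold,
and its Pl\"ucker polarization $H$ has square 22 and divisibility 2 for the
Beauville--Bogomolov--Fujiki form $\q$ \cite{dv}.

Benedetti and Song \cite{bs} showed that isolated singular points of $X_1^\sigma$
lie in the locus
\[
Z^\sigma\coloneqq\{[x]\in\bP(V_{10})\mid\rk\sigma_x\le4\},
\]
and that the trivectors with $Z^\sigma\ne\varnothing$ form an irreducible
hypersurface $\cD^{1,6,10}$ of degree 990. The Peskine variety of a general
member has one singular point; it is studied further in \cite{bf,bffm}. At the
other extreme, Song \cite[Theorem~1.1]{song} considered the
$\PSL(2,\bF_{11})$-invariant trivector
\[
\sigma_0=[025]+[136]+[247]+[308]+[419]+[097]+[158]+[269]+[375]+[486],
\]
where $[ijk]=x_i\wedge x_j\wedge x_k$. He showed by computer that
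$X_6^{\sigma_0}$ is smooth and that the singular locus of $X_1^{\sigma_0}$ is
$Z^{\sigma_0}$ and consists of 55 points. He also characterized $X_6^{\sigma_0}$
by the existence of a polarized symplectic automorphism of order 11. The
symmetries and the Hodge structure of this example were revisited in
\cite{wawak,hy}. To our knowledge, it was not known whether the number 55 can be
exceeded, or attained by another trivector. We prove the following.

\begin{theorem}\label{thm:main}
Let $\sigma\in\bw3V_{10}^\vee$ be any trivector.
\begin{enumerate}
\item (Corollary~\ref{cor:bound}) The Peskine variety $X_1^\sigma$ has at most
$55$ isolated singular points, and they impose independent conditions on
quadrics.
\item (Corollary~\ref{cor:unique}) It has exactly $55$ isolated singular points
if and only if $\sigma$ lies in the $\GL(V_{10})$-orbit of $\sigma_0$.
\item (Corollary~\ref{cor:unique}) In suitable coordinates, $\sigma_0$ takes the
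normal form \eqref{eq:star}, and its $55$ singular points are all rational.
\item (Corollary~\ref{cor:det}) The equation of $\cD^{1,6,10}$ is the determinant
of a $55\times55$ matrix whose entries are forms of degree $18$.
\item (Proposition~\ref{prop:DV}) If $X_6^\sigma$ is smooth of dimension $4$,
there are at most $55$ classes $D\in\Pic(X_6^\sigma)$ of divisibility $1$ with
$\q(D,D)=-2$ and $\q(D,H)=2$. Equality holds if and only if $\sigma$ lies in the
orbit of $\sigma_0$.
\end{enumerate}
\end{theorem}

The number 55 thus appears as the dimension of the space of quadrics on $\bP^9$.
The matrix in (4), constructed in Section~\ref{sec:peskine}, is the only
differential in the hypercohomology spectral sequence of a complex of J\'ozefiak,
Pragacz and Weyman \cite{jpw}. This way of producing determinantal formulas is
borrowed from the theory of resultants; see \cite{wz,es}. In
Section~\ref{sec:family}, we determine $Z^\sigma$ for an explicit family of
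trivectors in terms of three quadruples of points in an affine plane. In
Section~\ref{sec:special}, we show that every trivector with 55 isolated singular
points belongs to this family, using the fact that its matrix is zero.
Section~\ref{sec:DV} treats Debarre--Voisin fourfolds. Our arguments use no
computer algebra. Song's computations are needed only to identify our extremal
trivector with $\sigma_0$ and to know that it has no other singularities.

\subsection*{Notation}
We write $V$ for $V_{10}$ and $\bP$ for the space $\bP(V)$ of lines in $V$. The
schemes $X_1^\sigma$ and $Z^\sigma$ are defined by the Pfaffians of $\sigma_x$ of
size 8 and 6, respectively. Two trivectors are \emph{equivalent} if they lie in
the same $\GL(V)$-orbit.

\section{The Peskine variety}\label{sec:peskine}
Let $[x]\in\bP$ be a point where $\sigma_x$ has rank $2r$ and kernel $K$. Near
$[x]$, the locus where the rank is at most $2r$ is cut out by the entries of a
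Schur complement, which is a 2-form on $K/\bC x$. Its differential is
\begin{equation}\label{eq:rho}
\rho_x\colon V/\bC x\longrightarrow\bw2(K/\bC x)^\vee,\qquad
x'\longmapsto\sigma_{x'}|_K.
\end{equation}
At a point of rank less than $2r$, the tangent space to this locus is the whole
tangent space to $\bP$. We recall the following consequence (see
\cite[Lemma~2.8]{bs}).

\begin{lemma}\label{lemma:sing}
The singular locus of $X_1^\sigma$ is the union of $Z^\sigma$ and of the planes
$\bP(V_3)$ with $\sigma(V_3,V_3,V)=0$. In particular, an isolated singular point
of $X_1^\sigma$ is an isolated point of $Z^\sigma$.
\end{lemma}
\begin{proof}
The points of $Z^\sigma$ are singular, and the planes are contained in
$X_1^\sigma$. A point $[x]$ of rank 6 is singular if and only if $\rho_x$ is not
surjective. As every bivector in the 3-dimensional space $K/\bC x$ is
decomposable, this happens if and only if $\sigma(V_3,V_3,V)=0$ for some
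$V_3\ni x$.
\end{proof}

From now on, we work with $Z^\sigma$. For a subset
$J=\{j_1>\dots>j_r\}$ of $\{1,2,3,4\}$, define a partition, in Frobenius
notation, and an integer by
\[
\pi(J)\coloneqq(j_1-1,\dots,j_r-1\mid j_1+4,\dots,j_r+4),\qquad
d(J)\coloneqq\sum_{j\in J}(j+2).
\]
We need the following case of the resolution of Pfaffian ideals (\cite{jpw}; see
also \cite[Section~6.4]{weyman}). Here $S_\pi$ denotes the Schur functor.

\begin{theorem}[J\'ozefiak--Pragacz--Weyman]\label{thm:jpw}
Let $F$ be a complex vector space of dimension $9$ and let $A=\Sym(\bw2F)$. The
quotient of $A$ by the ideal of Pfaffians of size $6$ has a $\GL(F)$-equivariant
graded free resolution whose $i$-th term is the sum of the modules
$S_{\pi(J)}F\otimes A(-d(J))$ over all $J$ with $\sum_{j\in J}j=i$.
\end{theorem}

\begin{proposition}\label{prop:M}
There is a $\GL(V)$-equivariant homogeneous polynomial map of degree $18$
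\[
M\colon\bw3V^\vee\longrightarrow
\Hom\big(\Sym^2V\otimes(\det V)^{\otimes5},\Sym^2V^\vee\big)
\]
with the following properties. Let $R$ be a finitely generated $\bC$-algebra and
let $\sigma\in\bw3V^\vee\otimes R$.
\begin{enumerate}
\item The quadrics in the image of $M(\sigma)$ vanish on $Z^\sigma\subset\bP_R$.
\item If $Z^\sigma$ is the disjoint union of closed subschemes $Z'$ and $Z''$,
then $\coker M(\sigma)=C'\oplus C''$, where the elements of $C'$ vanish on $Z''$
and those of $C''$ vanish on $Z'$.
\item If moreover $Z'$ is finite over $R$, restriction induces an isomorphism
$C'\simeq H^0(Z',\cO_{Z'}(2))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cQ$ be the tautological quotient bundle on $\bP_R$, of rank 9. The
trivector is a map $\bw2\cQ\to\cO(1)$, so the resolution of
Theorem~\ref{thm:jpw} pulls back to a complex
\[
0\to\cF_{10}\to\dots\to\cF_1\to\cF_0=\cO,\qquad
\cF_i=\bigoplus_{\sum_{j\in J}j=i}(S_{\pi(J)}\cQ)(-d(J)).
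\]
Its zeroth homology sheaf is $\cO_{Z^\sigma}$. It is exact outside $Z^\sigma$,
because the generic resolution is locally split exact outside the Pfaffian
variety.

We compute the cohomology of the terms of $\cF_\bullet(2)$. Put $m=d(J)-2$. By
Bott's theorem \cite[Section~4.1]{weyman}, the bundle $(S_{\pi(J)}\cQ)(-m)$ has
no cohomology if $m$ belongs to the set
\[
\{\pi(J)_i+10-i\mid1\le i\le9\}
=\{9+j\mid j\in J\}\cup\big(\{1,\dots,9\}\smallsetminus\{5-j\mid j\in J\}\big).
\]
This is the case for each of the 14 non-empty proper subsets $J$:
\begin{itemize}
\item if $J=\{j\}$, then $m=j\ne5-j$;
\item if $J=\{j,j'\}$, then $m=j+j'+2$ lies between 5 and 9;
\item if $J$ is the complement of $\{j\}$, then $m=9+(5-j)$ and $5-j\in J$.
\end{itemize}
The remaining terms are $\cF_0(2)=\cO(2)$ and
$\cF_{10}(2)=(\det V)^{\otimes4}\otimes\cO(-12)$. The hypercohomology spectral
sequence therefore has only two non-zero terms, joined by the differential
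\[
d_{10}\colon H^9(\cF_{10}(2))=\Sym^2V\otimes(\det V)^{\otimes5}\otimes R
\longrightarrow H^0(\cF_0(2))=\Sym^2V^\vee\otimes R.
\]
Let $M$ be this differential for the universal trivector. It is equivariant, and
the action of the scalars shows that its degree is $(2+50+2)/3=18$. By
functoriality of the spectral sequence, $d_{10}=M(\sigma)$ for every $R$ and
$\sigma$. Hence
\[
\coker M(\sigma)=\bH^0(\bP_R,\cF_\bullet(2)).
\]

The augmentation $\cF_\bullet\to\cO_{Z^\sigma}$ gives (1). For (2), cover $\bP_R$
by the complement $U'$ of $Z''$ and the complement $U''$ of $Z'$. The complex is
exact on $U'\cap U''$, so the Mayer--Vietoris sequence gives the decomposition,
with $C'=\bH^0(U',\cF_\bullet(2))$ and $C''=\bH^0(U'',\cF_\bullet(2))$. In (3),
the homology sheaves of $\cF_\bullet(2)|_{U'}$ are coherent and supported on the
affine scheme $Z'$. They have no higher cohomology, so
$C'=H^0(Z',\cO_{Z'}(2))$.
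\end{proof}

\begin{corollary}\label{cor:bound}
For any trivector $\sigma$, points lying in distinct connected components of
$Z^\sigma$ impose independent conditions on quadrics. In particular, $Z^\sigma$
has at most $55$ connected components, and $X_1^\sigma$ has at most $55$ isolated
singular points. If $Z^\sigma$ has $55$ connected components, then
$M(\sigma)=0$, and $Z^\sigma$ consists of $55$ reduced points not contained in a
quadric.
\end{corollary}
\begin{proof}
Let $Z_1,\dots,Z_n$ be the components and choose points $p_i\in Z_i$. Apply
Proposition~\ref{prop:M}(2) with $Z'=Z_i$ to a quadric not vanishing at $p_i$. We
get a quadric $q_i$ that is non-zero at $p_i$ and vanishes on the schemes $Z_j$
for $j\ne i$. The classes of the $q_i$ in $\coker M(\sigma)$ are independent, so
$n\le55-\rk M(\sigma)$. The assertion on $X_1^\sigma$ follows from
Lemma~\ref{lemma:sing}.

If $n=55$, then $M(\sigma)=0$ and the $q_i$ form a basis of $\Sym^2V^\vee$. No
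quadric contains all the $p_i$. The quadrics through $p_i$ are spanned by the
$q_j$ with $j\ne i$. They all vanish on $Z_i$, so $Z_i$ is the reduced point
$p_i$.
\end{proof}

\begin{corollary}\label{cor:det}
The polynomial $\det M$ is a reduced equation of $\cD^{1,6,10}$.
\end{corollary}
\begin{proof}
If $Z^\sigma$ is empty, the complex $\cF_\bullet$ is exact and $M(\sigma)$ is
invertible. Otherwise, $M(\sigma)$ is not surjective by
Proposition~\ref{prop:M}(1). So $\det M$ vanishes exactly on $\cD^{1,6,10}$, and
its degree $55\cdot18=990$ is the degree of this hypersurface \cite{bs}.
\end{proof}

\section{A family of trivectors}\label{sec:family}
Write $V=\bC p\oplus\bC e\oplus W\oplus E$, with coordinates $t$, $s$,
$(a_1,a_2,b,c)$ and $(u_1,u_2,v_1,v_2)$ on the four summands. We write
alternating forms as constant differential forms and omit the wedge signs. Put
\begin{gather*}
\omega\coloneqq du_1dv_2-du_2dv_1,\qquad\eta\coloneqq da_1da_2+db\,dc,\qquad
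\varphi_0\coloneqq\sum_{i=1}^2da_i(du_i\,dc+db\,dv_i),\\
\tau_0\coloneqq dt\,\omega+ds\,\eta+\varphi_0.
\end{gather*}
We consider trivectors of the form
\begin{equation}\label{eq:theta}
\sigma=\tau_0+\theta,\qquad
\theta=d\theta_u\,du_1du_2+d\theta_v\,dv_1dv_2
+\sum_{i,j=1}^2d\theta_{ij}\,du_idv_j,
\end{equation}
where $\theta_u$, $\theta_v$ and $\theta_{ij}=\theta_{ji}$ are linear forms in
$s,a_1,a_2,b,c$. We also allow $\theta_{11}$ to involve $t$.

\begin{lemma}\label{lemma:chart}
Let $\sigma$ be as in \eqref{eq:theta}, with coefficients in a $\bC$-algebra. The
subscheme $Z'\coloneqq Z^\sigma\cap\{u=v=0,\ s\ne0\}$ is open in $Z^\sigma$. In
the chart $s=1$, its equations are
\begin{equation}\label{eq:chart}
t=-bc,\qquad c^2=\theta_u,\qquad b^2=\theta_v,\qquad a_ia_j=\theta_{ij}.
\end{equation}
\end{lemma}
\begin{proof}
Since $x\in\ker\sigma_x$, in the chart $s=1$ we may restrict $\sigma_x$ to
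$\bC p\oplus W\oplus E$. When $u=v=0$, we have $\sigma_x|_W=\eta$. On the open
set where $\sigma_x|_W$ is non-degenerate, $Z^\sigma$ is defined by the vanishing
of the Schur complement, a 2-form on $\bC p\oplus E$. As $\sigma_x(p,W)=0$, its
entry at $(p,r)$, for $r\in E$, is $-\sigma_p(x,r)$. The form $\sigma_p$ is
$\omega$ plus a multiple of $du_1dv_1$ and is non-degenerate on $E$. So these
entries generate the ideal $(u_1,u_2,v_1,v_2)$, and $Z'$ is open in $Z^\sigma$.

Put $\xi_i=c\,du_i-b\,dv_i$, $\xi'=\sum a_i\,du_i$ and $\xi''=\sum a_i\,dv_i$.
When $u=v=0$, the restriction of $\sigma_x$ is
\[
(da_1-\xi_2)(da_2+\xi_1)+(db+\xi')(dc+\xi'')
+\big(t\omega+\theta_x-\xi_1\xi_2-\xi'\xi''\big),
\]
where $\theta_x=\theta(x,-,-)$. The last bracket is the Schur complement. Since
$\xi_1\xi_2=c^2du_1du_2+b^2dv_1dv_2-bc\,\omega$, we obtain \eqref{eq:chart}.
\end{proof}

We now use the coordinates $(t,y,\beta,\gamma)\in\bC\times(\bC^3)^3$, where
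\[
y=(a_1,a_2,s-a_1-a_2),\qquad\beta=(b+u_1,b+u_2,b),\qquad\gamma=(c+v_1,c+v_2,c).
\]
Let $(f_1,f_2,f_3)$ be the standard basis of $\bC^3$ and let $\one=(1,1,1)$. We
use the bilinear dot and cross products on $\bC^3$, and denote the componentwise
product by juxtaposition. For $\lambda,\mu\in\bC^3$ and $\alpha,\alpha'\in\bC$,
take in \eqref{eq:theta}
\begin{equation}\label{eq:shape}
\theta_{11}=a_1,\quad\theta_{22}=a_2,\quad\theta_{12}=0,\quad
\theta_u=\lambda\cdot y+\alpha b,\quad\theta_v=\mu\cdot y+\alpha'c.
\end{equation}
The resulting trivector is
\begin{equation}\label{eq:family}
\sigma=dt\,\omega+dy_1dy_2dy_3+\sum_{i=1}^3dy_i\,d\beta_i\,d\gamma_i
+d\theta_u\,du_1du_2+d\theta_v\,dv_1dv_2.
\end{equation}
By Lemma~\ref{lemma:chart}, the scheme $Z'$ is isomorphic to the disjoint union
of the three schemes of length 4
\[
T_i\coloneqq\{(b,c)\in\bC^2\mid c^2-\alpha b=\lambda_i,\ b^2-\alpha'c=\mu_i\}.
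\]
\emph{For the rest of this section, we assume that $T_1,T_2,T_3$ are reduced.} A
\emph{secant} of $T_i$ is a line through two of its points. For a non-zero vector
$(g,h)\in\bC^2$, put
\[
\Psi(b,c)\coloneqq g^2(c^2-\alpha b)-h^2(b^2-\alpha'c),\qquad
\Delta_{ij}(g,h)\coloneqq(\lambda_i-\lambda_j)g^2-(\mu_i-\mu_j)h^2.
\]
The function $\Psi$ takes the value $g^2\lambda_i-h^2\mu_i$ on $T_i$ and
satisfies
\begin{equation}\label{eq:Psi}
\Psi(b+g,c+h)-\Psi(b,c)=-2gh(hb-gc)+\alpha'h^3-\alpha g^3.
\end{equation}

\begin{lemma}\label{lemma:secant}
No three points of $T_i$ are collinear. The line $\ell=\{hb-gc=\kappa\}$, of
direction $(g,h)$, is a secant of $T_i$ if and only if
$\Psi=g^2\lambda_i-h^2\mu_i$ on all of $\ell$. In this case,
\begin{equation}\label{eq:kappa}
2gh\kappa=\alpha'h^3-\alpha g^3.
\end{equation}
\end{lemma}
\begin{proof}
The two equations of $T_i$ restrict on $\ell$ to polynomials of degree at most 2,
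with coefficients $h^2$ and $g^2$ in degree 2. One of them has degree exactly 2.
So the reduced scheme $\ell\cap T_i$ has length at most 2, with equality if and
only if $g^2$ times the first polynomial equals $h^2$ times the second. The last
assertion follows from \eqref{eq:Psi}.
\end{proof}

\begin{proposition}\label{prop:points}
For the trivector \eqref{eq:family}, the set $Z^\sigma$ consists of $[p]$, of the
$12$ points of $Z'$, and of one point for each of the following data, where
$(i,j,k)$ runs through the cyclic permutations of $(1,2,3)$:
\begin{enumerate}
\item[(I)] a triple of points $P_l=(\beta_l,\gamma_l)\in T_l$, for $l=1,2,3$,
with $\det(\one,\beta,\gamma)=1$;
\item[(II$_k$)] a common secant of $T_i$ and $T_j$;
\item[(III$_k$)] a secant of $T_k$ whose direction $(g,h)$ satisfies
$\Delta_{ij}(g,h)+2gh=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
First let $x=tp+w$ with $0\ne w\in W$. Then $W$ is isotropic for $\sigma_x$.
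Among the linear forms $\sigma_x(r,-)|_W$, for $r\in V$, are $\eta(w,-)$,
$c\,da_i-a_i\,dc$ and $b\,da_i-a_i\,db$. These span a space of dimension 3, so
$\rk\sigma_x\ge6$. It remains to find the points with $(u,v)\ne0$.

Let $x=(t,y,\beta,\gamma)$ be such a vector and put $U_5=\bC e\oplus W$. For
$x'=(0,y',b'\one,c'\one)\in U_5$ and $x''=(0,y'',\beta'',\gamma'')$, we have
\begin{equation}\label{eq:value}
\begin{split}
\sigma(x,x',x'')={}&\det(y,y',y'')+y''\cdot(c'\beta-b'\gamma)
+y\cdot(b'\gamma''-c'\beta'')-y'\cdot(\beta\gamma''-\gamma\beta'')\\
&-(\lambda\cdot y'+\alpha b')\det(\one,\beta,\beta'')
-(\mu\cdot y'+\alpha'c')\det(\one,\gamma,\gamma''),
\end{split}
\end{equation}
and $\omega(x,x'')=\det(\one,\beta,\gamma'')+\det(\one,\gamma,\beta'')$. In
particular, $\sigma_x|_{U_5}$ is non-zero, and its kernel $K$ is given by
\begin{equation}\label{eq:K}
y\times y'=b'\gamma-c'\beta,\qquad sb'=y'\cdot\beta,\qquad sc'=y'\cdot\gamma.
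\end{equation}

Let $\Pi$ be the kernel of the non-zero linear form
$\sigma_x(p,-)=-\omega(x,-)$. Then $\rk\sigma_x=2+\rk\sigma_x|_\Pi$. We can write
$\Pi=\langle p,x\rangle\oplus U_5\oplus U_2$, where $U_2\subset E$ is a plane on
which $\omega$ is non-zero, and $\langle p,x\rangle$ is in the kernel of
$\sigma_x|_\Pi$. If $[x]\in Z^\sigma$, then $\sigma_x|_\Pi$ has rank 2, so
\begin{equation}\label{eq:criterion}
\dim K=3\quad\text{and}\quad\sigma(x,K,\Pi)=0.
\end{equation}
These conditions do not involve $t$. If they hold, $\sigma_x$ induces a form on
the 4-dimensional space $(U_5/K)\oplus U_2$, whose Pfaffian is a polynomial of
degree exactly 1 in $t$. Hence each solution $[y:\beta:\gamma]$ of
\eqref{eq:criterion} gives exactly one point of $Z^\sigma$. We now solve
\eqref{eq:criterion}.

\smallskip\noindent\emph{The case $s\ne0$.}
Normalize $s=1$. The equations \eqref{eq:K} become $b'=y'\cdot\beta$,
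$c'=y'\cdot\gamma$ and $(y-\beta\times\gamma)\times y'=0$. So $\dim K=3$ if and
only if $y=\beta\times\gamma$, and then $s=1$ means that
$\det(\one,\beta,\gamma)=1$. The hyperplane $\Pi$ is spanned by $p$, $x$, $U_5$
and the vectors $(0,0,0,\beta)$ and $(0,0,\gamma,0)$. For $x'\in K$, the values
of \eqref{eq:value} on these two vectors are
\[
y'\cdot(\mu+\alpha'\gamma-\beta^2)\quad\text{and}\quad
y'\cdot(\gamma^2-\lambda-\alpha\beta).
\]
They vanish for all $y'$ if and only if $(\beta_l,\gamma_l)\in T_l$ for all $l$.
This gives the points of type (I).

\smallskip\noindent\emph{The case $s=0$.}
If $\beta$ and $\gamma$ are independent, \eqref{eq:K} gives $\dim K\le1$. So
$\beta=gN$ and $\gamma=hN$, with $(g,h)\ne0$ and $N\notin\bC\one$. Then
$\dim K=3$ if and only if $y\times y'\in\bC N$ for all $y'\in N^\perp$, that is,
$y\cdot N=0$. Since $y\cdot\one=s=0$, this means that $y=\kappa n$, where
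$n\coloneqq\one\times N$ and $\kappa\in\bC$. In that case,
\[
K=\{(y',b',c')\mid y'\cdot N=0,\ hb'-gc'=\kappa\,(y'\cdot\one)\}.
\]
The second condition in \eqref{eq:criterion} says that for every $x'\in K$, the
linear form in $(\beta'',\gamma'')$
\[
\kappa\,n\cdot(b'\gamma''-c'\beta'')-(y'N)\cdot(g\gamma''-h\beta'')
-g(\lambda\cdot y'+\alpha b')\,n\cdot\beta''
-h(\mu\cdot y'+\alpha'c')\,n\cdot\gamma''
\]
is a multiple of $n\cdot(g\gamma''+h\beta'')$. This forces $y'N\in\bC n$, hence
$y'\cdot N^2=0$, for all $y'\in N^\perp$. So $N^2\in\bC N$, and after rescaling
$N$, we have $N=f_k$ or $N=f_i+f_j$. Conversely, for these $N$ and for
$y'\in N^\perp$, we can write $y'N=\delta n$ with $\delta\in\bC$, and the
condition becomes
\begin{equation}\label{eq:last}
-\kappa(gc'+hb')+2gh\delta-g^2(\lambda\cdot y'+\alpha b')
+h^2(\mu\cdot y'+\alpha'c')=0\quad\text{on }K.
\end{equation}
Given $N$, the point $[y:\beta:\gamma]$ carries the same information as the line
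$\ell=\{hb-gc=\kappa\}$. If $N_l=0$, then $K$ contains the vectors $(f_l,b',c')$
with $(b',c')\in\ell$. For these, \eqref{eq:last} reads
$\Psi(b',c')=g^2\lambda_l-h^2\mu_l$. By Lemma~\ref{lemma:secant}, it holds for all
of them if and only if $\ell$ is a secant of $T_l$.

For $N=f_k$, these vectors span $K$, and we get type (II$_k$). For $N=f_i+f_j$,
they span $K$ together with $(f_i-f_j,0,0)$. Here $n=f_j-f_i$, so for this last
vector $\delta=-1$, and \eqref{eq:last} reads $\Delta_{ij}(g,h)+2gh=0$. We get
type (III$_k$).
\end{proof}

The member of the family with $\alpha=\alpha'=0$ and $\lambda=\mu=\frac14\one$ is
\begin{equation}\label{eq:star}
\sigma_*\coloneqq dt\,\omega+dy_1dy_2dy_3+\sum_{i=1}^3dy_i\,d\beta_i\,d\gamma_i
+\tfrac14\,ds\,(du_1du_2+dv_1dv_2).
\end{equation}
For this trivector, each $T_i$ is the set $\{(\pm\frac12,\pm\frac12)\}$ of
vertices of a unit square.

\begin{proposition}\label{prop:count}
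The set $Z^{\sigma_*}$ consists of $55$ rational points. A trivector
\eqref{eq:family} with reduced $T_i$ for which $Z^\sigma$ has $55$ points is
equivalent to $\sigma_*$.
\end{proposition}
\begin{proof}
We must decide when there are $55-13=42$ data of types (I), (II) and (III). In a
given direction, $T_k$ has at most two secants. By \eqref{eq:kappa}, it has at
most one unless the direction is that of a coordinate axis.

If $T_i=T_j$, then $\Delta_{ij}=0$, and there are 6 data of type (II$_k$) and at
most 4 of type (III$_k$). Suppose that $T_i\ne T_j$, so that $\Delta_{ij}\ne0$.
The direction of a common secant is a zero of $\Delta_{ij}$ by
Lemma~\ref{lemma:secant}. The zeros of $\Delta_{ij}$ are either one axis, or two
directions that are not axes. Moreover, $\Delta_{ij}+2gh$ does not vanish on both
axes. So there are at most 2 data of type (II$_k$) and at most 3 of type
(III$_k$).

For type (I), fix distinct points $P_1\in T_1$ and $P_2\in T_2$ and put
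$(g,h)=P_2-P_1$. The condition $\det(\one,\beta,\gamma)=1$ says that $P_3$ lies on
the line
\[
\ell=\{hb-gc=\kappa\},\qquad\kappa=h\beta_1-g\gamma_1-1.
\]
There are two choices for $P_3$ if $\ell$ is a secant of $T_3$, and at most one
otherwise. We claim that the first case occurs for at most 8 pairs $(P_1,P_2)$.
For such a pair, \eqref{eq:Psi} and \eqref{eq:kappa} give
$\Psi(P_2)-\Psi(P_1)=-2gh$, that is, $\Delta_{12}(g,h)=2gh$. This leaves at most
two directions, and it suffices to show that each accounts for at most 4 pairs.
If the direction is not an axis, it determines $\ell$, and $P_1$ and $\ell$
determine $P_2$. If $h=0$, then $\alpha=0$ by \eqref{eq:kappa}, so
$\gamma_1=\gamma_2$ is a square root of $\lambda_1$. There are at most two choices
for $\gamma_1$ and two for $\ell$. They determine $g=\beta_2-\beta_1\ne0$, and
then the relation $\beta_2^2-\beta_1^2=\mu_2-\mu_1$ determines the pair. The case
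$g=0$ is symmetric, and the claim is proved.

Hence there are at most $16+8=24$ data of type (I), and at most $12+8=20$ if
$T_1=T_2$. By cyclic symmetry, the latter bound holds whenever two of the $T_i$
coincide. The total number of data is therefore at most $24+6+9=39$ if the $T_i$
are pairwise distinct, and at most $20+10+10=40$ if exactly two of them coincide.

Finally, let $T_1=T_2=T_3=T$. There are 18 data of type (II). Each secant of $T$
parallel to an axis gives 3 data of type (III), and each of the four triangles in
$T$ gives 3 data of type (I) if its determinant is $\pm1$, and none otherwise. So
the total is at most $12+18+12=42$. Equality requires secants parallel to both
axes, so $\alpha=\alpha'=0$ by \eqref{eq:kappa}. Then $T$ is the rectangle
$\{(\pm\sqrt{\mu_1},\pm\sqrt{\lambda_1})\}$, and equality holds if and only if
$16\lambda_1\mu_1=1$. A substitution
$(\beta,\gamma)\mapsto(z\beta,z^{-1}\gamma)$ then gives $\sigma_*$.

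For $\sigma_*$, all the data are rational, and the coordinate $t$ of each point
solves a linear equation with rational coefficients.
\end{proof}

\section{Uniqueness of the special trivector}\label{sec:special}
We keep the decomposition of $V$ and the symplectic forms $\omega$ on $E$ and
$\eta$ on $W$. Let $L_W\subset\bw2W^\vee$ and $L_E\subset\bw2E^\vee$ be the
5-dimensional spaces of primitive 2-forms, that is, of forms whose product with
$\eta$, respectively $\omega$, is zero. We view an element
$\varphi\in E^\vee\otimes L_W$ both as a trivector and as a map $E\to L_W$, and
put
\[
\tau(\varphi)\coloneqq dt\,\omega+ds\,\eta+\varphi.
\]
For example, $\varphi_0$ is injective and $\tau(\varphi_0)=\tau_0$. Let $\bC^*$
act on $V^\vee$ with weights
\begin{equation}\label{eq:weights}
4\ \text{ on }t,\qquad1\ \text{ on }W^\vee,\qquad-2\ \text{ on }s\text{ and }E^\vee.
\end{equation}
Every $\tau(\varphi)$ is invariant under this action.

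\begin{lemma}\label{lemma:leading}
If $\varphi$ is injective and $M(\tau(\varphi))=0$, then an element of
$\GL(\bC p)\times\SP(W)\times\GL(E)$ carries $\tau(\varphi)$ to $\tau_0$.
\end{lemma}
\begin{proof}
The map $M(\tau(\varphi))$ preserves the weights \eqref{eq:weights}. As $\det V$
has weight 2, the parts of weight 5 in its source and target are
$pW\otimes(\det V)^{\otimes5}$ and $tW^\vee$. Let
\[
m(\varphi)\in W^\vee\otimes W^\vee\simeq\End(W)
\]
be the corresponding block. We will determine it up to a non-zero constant.

\smallskip\noindent\emph{Step 1: the shape of $m$.}
The map $m$ is polynomial and equivariant under $\SP(E)\times\SP(W)$. The element
$\psi_z$ that multiplies $E^\vee$ by $z$ and $t$ by $z^{-2}$ carries
$\tau(\varphi)$ to $\tau(z\varphi)$. It acts on
$(tW^\vee)^{\otimes2}\otimes(\det V^\vee)^{\otimes5}$ by $z^6$, so $m$ is
homogeneous of degree 6. By the first fundamental theorem of invariant theory for
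$\SP(E)$, it is a cubic function of
\[
\nu=\nu(\varphi)\coloneqq(\bw2\varphi)(\omega^{-1})
\in\bw2L_W\simeq\mathfrak{so}(L_W)\simeq\mathfrak{sp}(W).
\]
The map $\varphi\mapsto\nu$ is surjective, so this function is an
$\SP(W)$-equivariant cubic map $\mathfrak{sp}(W)\to\End(W)$. Such a map is
determined by its values at the elements $\diag(z_1,z_2,-z_2,-z_1)$ of a Cartan
subalgebra. These values are diagonal. Equivariance under the Weyl group shows
that they are determined by their first entry, and that this entry is even in
$z_2$. The space of such maps thus has dimension at most 2, and
\[
m(\varphi)=c_1\nu^3+c_2\tr(\nu^2)\,\nu
\]
for some constants $c_1$ and $c_2$.

\smallskip\noindent\emph{Step 2: $c_1+2c_2=0$.}
We have $M(\sigma_*)=0$ by Proposition~\ref{prop:count} and
Corollary~\ref{cor:bound}. The terms of $\sigma_*-\tau_0$ have weights $-3$ and
$-6$, so $\tau_0$ lies in the closure of the orbit of $\sigma_*$, and
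$m(\varphi_0)=0$. The forms $\omega$, $\eta$ and $\varphi_0$ are invariant under
$\SL_2$ acting on $a$ and contragrediently on $u$ and $v$. They are also
invariant under $(b,u,c,v)\mapsto(zb,zu,z^{-1}c,z^{-1}v)$. Hence the non-zero
element $\nu(\varphi_0)$ is a multiple of $\diag(0,0,1,-1)$ in the coordinates
$(a_1,a_2,b,c)$. This gives $c_1+2c_2=0$.

\smallskip\noindent\emph{Step 3: $m$ is not identically zero.}
Suppose that it is. Consider the trivector $\sigma=\tau_0+\eps\,dt\,du_1dv_1$
over $R=\bC[\eps]$, which has weight 0. For each value of $\eps$, an element of
$\GL(E)$ carries it to some $\tau(\varphi)$. So the block of weight 5 of
$M(\sigma)$ is zero, and the part of weight 5 of $\coker M(\sigma)$ is a free
$R$-module. By Lemma~\ref{lemma:chart}, the scheme $Z'$ is given by
\[
t=-bc,\qquad b^2=c^2=a_1a_2=a_2^2=0,\qquad a_1^2=\eps t.
\]
It is finite over $R$, hence closed as well as open in $Z^\sigma$. By
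Proposition~\ref{prop:M}, the restriction map
$\coker M(\sigma)\to H^0(\cO_{Z'}(2))$ is a split surjection of $R$-modules. It
preserves the weights, so the part of weight 5 of $H^0(\cO_{Z'}(2))$ is
torsion-free. But the section $ta_2$ has weight 5, is non-zero modulo $\eps$, and
is killed by $\eps$, since $\eps ta_2=a_1^2a_2=0$ in the chart $s=1$. This is a
contradiction.

\smallskip\noindent\emph{Step 4: conclusion.}
By the previous steps, the hypothesis gives $\nu^3=\frac12\tr(\nu^2)\,\nu$. Since
$\varphi$ is injective, $\nu$ acts on $L_W$ with rank 4. Suppose that
$\tr(\nu^2)=0$. Then $\nu$ is a non-zero element of $\mathfrak{sp}(W)$ with
$\nu^3=0$, so its Jordan type on $W$ is $(2,2)$ or $(2,1,1)$. Its Jordan type on
$L_W$ is then $(3,1,1)$ or $(2,2,1)$, of rank 2, which is impossible.

So $\tr(\nu^2)=2z^2$ with $z\ne0$, and $\nu$ is diagonalizable on $W$ with
eigenvalues in $\{0,\pm z\}$. The trace shows that they are $0,0,z,-z$. Using
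$\SP(W)$ and the elements $\psi_{z'}$, we may assume that
$\nu(\varphi)=\nu(\varphi_0)$. Then $\varphi$ and $\varphi_0$ have the same image,
namely the support of this bivector, and $\varphi_0^{-1}\varphi$ lies in
$\SP(E)$.
\end{proof}

\begin{proposition}\label{prop:unique}
If $Z^\sigma$ has $55$ connected components, then $\sigma$ is equivalent to
$\sigma_*$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:bound}, we have $M(\sigma)=0$, and $Z^\sigma$ consists of 55
reduced points not contained in a quadric. We will bring $\sigma$ to the form
\eqref{eq:family}.

\smallskip\noindent\emph{Step 1: the decomposition of $V$.}
Choose $[p]\in Z^\sigma$. The tangent space of $Z^\sigma$ at $[p]$ is zero, so
$V_6\coloneqq\ker\sigma_p$ has dimension 6 and the map $\rho_p$ of \eqref{eq:rho}
is injective. Its image is a hyperplane in $\bw2(V_6/\bC p)^\vee$, and so contains
forms of rank 4. The quadratic map $x\mapsto\rho_p(x)\wedge\rho_p(x)$ is therefore
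non-zero, and it cannot vanish on $Z^\sigma$. We obtain a point $[e]\in Z^\sigma$
such that $\sigma_e|_{V_6}$ has rank 4.

It follows that $V_6+\ker\sigma_e=V$. The linear form $\sigma(p,e,-)$ vanishes on
both summands, so it is zero, and $V_6\cap\ker\sigma_e=\langle p,e\rangle$. Choose
complements $W$ and $E$ of $\langle p,e\rangle$ in $V_6$ and $\ker\sigma_e$. In
suitable coordinates, $\sigma_p=\omega$ and $\sigma_e=\eta$, and
$\sigma-dt\,\omega-ds\,\eta$ lies in
\[
\bw3(W\oplus E)^\vee=\big((W\oplus E)^\vee\wedge\omega\big)\oplus
\big((W\oplus E)^\vee\wedge\eta\big)\oplus(E^\vee\otimes L_W)\oplus
(W^\vee\otimes L_E).
\]
We remove the first two components by adding linear forms on $W\oplus E$ to the
coordinates $t$ and $s$. Then
\[
\sigma=\tau(\varphi)+\theta,\qquad\varphi\in E^\vee\otimes L_W,\quad
\theta\in W^\vee\otimes L_E,
\]
and $\varphi$ is injective because $\rho_p$ is.

Since $\theta$ has weight $-3$, the trivector $\tau(\varphi)+\eps\theta$ is
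equivalent to $\sigma$ for all $\eps\ne0$. Hence $M(\tau(\varphi)+\eps\theta)=0$
identically in $\eps$. By Lemma~\ref{lemma:leading}, we may assume that
$\varphi=\varphi_0$. This change of coordinates preserves $\omega$ up to a scalar,
so it preserves $L_E$. Now $\sigma$ has the form \eqref{eq:theta}, where
$\theta_u,\theta_v,\theta_{ij}$ are linear forms on $W$.

\smallskip\noindent\emph{Step 2: the forms $\theta_{ij}$.}
For the trivector $\tau_0+\eps\theta$ over $R=\bC[\eps]$, the scheme $Z'$ of
Lemma~\ref{lemma:chart} has coordinate ring
\[
B=R[a_1,a_2,b,c]/(a_ia_j-\eps\theta_{ij},\ c^2-\eps\theta_u,\ b^2-\eps\theta_v).
\]
This $R$-module is generated by the 12 products of an element of $\{1,a_1,a_2\}$
and an element of $\{1,b,c,bc\}$, which form a basis of $B/\eps B$. So $Z'$ is
finite over $R$, and is open and closed in the locus of rank at most 4. Since $M$
vanishes on the family, Proposition~\ref{prop:M} shows that $B$ is a direct
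summand of a free module. The 12 monomials are therefore a basis of $B$, and of
$B_1\coloneqq B/(\eps-1)B$. The algebra $B_1$ is reduced, because $Z^\sigma$ is.

In $B_1$, we have $a_1\theta_{12}=a_2\theta_{11}$ and
$a_1\theta_{22}=a_2\theta_{12}$, and each $a_ia_j$ is a linear combination of
$a_1,a_2,b,c$. Comparing the coefficients of $a_ib$ and $a_ic$, we see that the
$\theta_{ij}$ involve only $a_1$ and $a_2$. The equations $a_ia_j=\theta_{ij}$
then define a scheme of length at most 3 in the plane with coordinates
$(a_1,a_2)$, and this scheme contains the origin. Since $1,a_1,a_2$ are
independent in the reduced algebra $B_1$, it consists of three non-collinear
points.

For $G\in\GL_2$ with determinant $\delta$, the substitution
\[
(t,s,a,b,c,u,v)\longmapsto
\big(\delta^2t,\ \delta^{-1}s,\ Ga,\ \delta b,\ c,\ (G^{\mathsf T})^{-1}u,\
\delta^{-1}(G^{\mathsf T})^{-1}v\big)
\]
preserves $\tau_0$ and the shape of $\theta$. It acts on $a/s$ by $\delta G$,
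which is an arbitrary element of $\GL_2$. So we may assume that the three points
are $(0,0)$, $(1,0)$ and $(0,1)$. This means that $\theta_{11}=a_1$,
$\theta_{22}=a_2$ and $\theta_{12}=0$.

\smallskip\noindent\emph{Step 3: the forms $\theta_u$ and $\theta_v$.}
From now on, we allow these two forms to involve $s$. To reach \eqref{eq:shape},
we must remove $c$ from $\theta_u$ and $b$ from $\theta_v$. The substitution
\[
c\longmapsto c+zs,\qquad a_1\longmapsto a_1+zu_2,\qquad a_2\longmapsto a_2-zu_1
\]
carries $\tau_0$ to $\tau_0-(2z\,dc+z^2ds)\,du_1du_2+z\,db\,\omega$. It changes
$\theta$ by multiples of $ds\,du_1du_2$ and $ds\,dv_1dv_2$ and by an element of
$\bw3E^\vee=E^\vee\wedge\omega$. We absorb the multiples of $\omega$ by changing
$t$. The net effect is to subtract $2zc$ from $\theta_u$ and to add multiples of
$s$ to $\theta_u$ and $\theta_v$. A suitable $z$ removes $c$ from $\theta_u$.

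The substitution $(t,b,c,u,v)\mapsto(-t,c,-b,v,-u)$ preserves
$\tau_0+\sum da_i\,du_i\,dv_i$ and exchanges the roles of $\theta_u$ and
$\theta_v$. So we can remove $b$ from $\theta_v$ in the same way, changing
$\theta_u$ only by a multiple of $s$.

Now $\sigma$ is of the form \eqref{eq:family}. The schemes $T_i$ are reduced
because $Z^\sigma$ is, and Proposition~\ref{prop:count} applies.
\end{proof}

\begin{corollary}\label{cor:unique}
The trivectors $\sigma_0$ and $\sigma_*$ are equivalent. A Peskine variety
$X_1^\sigma$ has $55$ isolated singular points if and only if $\sigma$ is
equivalent to $\sigma_0$.
\end{corollary}
\begin{proof}
If $X_1^\sigma$ has 55 isolated singular points, then $Z^\sigma$ has 55 connected
components by Lemma~\ref{lemma:sing} and Corollary~\ref{cor:bound}. So $\sigma$ is
equivalent to $\sigma_*$ by Proposition~\ref{prop:unique}. The trivector
$\sigma_0$ has this property by \cite[Proposition~4.2]{song}.
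\end{proof}

\section{The Debarre--Voisin fourfold}\label{sec:DV}
Suppose that $X_6^\sigma$ is smooth of dimension 4. Let $\Sigma(\sigma)$ be the
set of classes $D\in\Pic(X_6^\sigma)$ of divisibility 1 with $\q(D,D)=-2$ and
$\q(D,H)=2$. We recall three facts.
\begin{enumerate}
\item[(a)] For each isolated singular point $[x]$ of $X_1^\sigma$, the subspaces
containing $x$ form a divisor in $X_6^\sigma$ whose class lies in
$\Sigma(\sigma)$. Distinct points give distinct classes (\cite{bs} and
\cite[Propositions~5.1 and~5.2]{song}).
\item[(b)] The local period map, from a neighborhood of $\sigma$ in $\bw3V^\vee$
to the period domain of $H^\perp$, is a submersion. This follows from
\cite[Lemma~4.6]{dv} and the local Torelli theorem.
\item[(c)] If $H$ lies in a saturated sublattice of $\Pic(X_6^\sigma)$ of rank 2
and discriminant $-48$, then $\sigma\in\cD^{1,6,10}$. Indeed, the hypothesis says
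that the period lies on the irreducible Heegner divisor $\cD_{24}$. This divisor
is dominated by $\cD^{1,6,10}$ \cite{bs}, and the period map is an open immersion
on the moduli space of trivectors with smooth Debarre--Voisin fourfold
\cite[Section~6]{song}.
\end{enumerate}

\begin{proposition}\label{prop:DV}
The set $\Sigma(\sigma)$ has at most $55$ elements, with equality if and only if
$\sigma$ is equivalent to $\sigma_0$.
\end{proposition}
\begin{proof}
By (a), the set $\Sigma(\sigma_0)$ has at least 55 elements. In view of
Corollary~\ref{cor:bound} and Section~\ref{sec:special}, it suffices to show that
$|\Sigma(\sigma)|$ is at most the number of connected components of $Z^\sigma$. We
compare both numbers with the number of analytic branches of $\cD^{1,6,10}$ at
$\sigma$.

Let $D\in\Sigma(\sigma)$. The lattice $\langle H,D\rangle$ has discriminant $-48$.
It is saturated: otherwise one of $H$, $D$ and $H+D$ would be divisible by 2,
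whereas $H$ and $D$ are primitive and $H+D$ has odd divisibility. By (b), the
locus where $D$ remains algebraic is the germ of a smooth hypersurface through
$\sigma$, and by (c), it is a branch of $\cD^{1,6,10}$. Suppose that $D$ and $D'$
give the same branch. By (b), their projections $D-\frac1{11}H$ and
$D'-\frac1{11}H$ to $H^\perp$ are proportional. They have the same non-zero
square, and they are not opposite, since $\frac2{11}H$ is not integral. So $D=D'$,
and there are at least $|\Sigma(\sigma)|$ branches.

On the other hand, $\cD^{1,6,10}$ is the image of the universal scheme
$\cZ\subset\bw3V^\vee\times\bP$ with fibers $Z^\sigma$. The evaluation map
$\bw3V^\vee\otimes\cO_\bP\to(\bw2\cQ^\vee)(1)$ is surjective. So $\cZ$ is locally
the product of a smooth variety and a generic Pfaffian variety, and is normal
\cite[Section~6.4]{weyman}. In the Stein factorization $\cZ\to\cZ'\to\bw3V^\vee$,
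the variety $\cZ'$ is normal, hence analytically irreducible at each point. Its
points over $\sigma$ correspond to the connected components of $Z^\sigma$. The
germ of $\cD^{1,6,10}$ at $\sigma$ is the union of the images of the germs of
$\cZ'$ at these points, so it has at most one branch for each component.
\end{proof}

\end{document}
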